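\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\one}{{\mathbf 1}}
\newcommand\chars[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}
\newcommand\tc[2]{\theta\chars{#1}{#2}}
\newcommand\pc[2]{P\chars{#1}{#2}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calJ}{{\mathcal J}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The weak Schottky problem via rational nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
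\begin{abstract}
Farkas, Grushevsky and Salvati Manni found explicit polynomials in theta constants that cut out the Jacobian locus up to additional irreducible components. We give a short proof of their theorem by bounding the dimension of the zero locus at a rational curve with $g$ nodes. There the equations separate into equations in one variable each. Each of these is non-trivial because setting its variable to zero leaves a product of sines.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this note are complex. Our purpose is to give a simple proof of the following theorem. In its statement $\zero$ and $\one$ are vectors with all entries $0$, respectively $1$, and for $\ep,\de\in\{0,1\}^g$ we use the abbreviation
$$
 \pc\ep\de:=\tc\ep\de\,\tc{\ep}{\one-\de}.
$$

\begin{mthm*}[Farkas, Grushevsky, Salvati Manni \cite{fgsm}]
Let $g\ge4$. For $\ep\in\{0,1\}^{g-4}$ put $E:=\ep_1+\ldots+\ep_{g-4}$ and, reducing all entries modulo $2$,
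$$
\begin{aligned}
A_\ep&:=\pc{E&0&0&0&\ep}{0&0&0&0&\zero}\pc{E&0&1&1&\ep}{0&1&0&0&\zero}
        \pc{1+E&1&0&0&\ep}{0&0&0&1&\zero}\pc{1+E&1&1&1&\ep}{0&1&0&1&\zero},\\
B_\ep&:=\pc{1+E&0&1&0&\ep}{0&0&0&0&\zero}\pc{1+E&0&0&1&\ep}{0&1&0&0&\zero}
        \pc{E&1&1&0&\ep}{0&0&0&1&\zero}\pc{E&1&0&1&\ep}{0&1&0&1&\zero},\\
C_\ep&:=\pc{E&0&0&0&\ep}{0&0&1&1&\zero}\pc{E&0&1&1&\ep}{0&1&1&1&\zero}
        \pc{1+E&1&0&0&\ep}{0&0&1&0&\zero}\pc{1+E&1&1&1&\ep}{0&1&1&0&\zero}.
\end{aligned}
$$
Define
$$
 S_{34}:=\prod\ \sum_{\ep\in\{0,1\}^{g-4}}\left(\pm\sqrt{A_\ep}\pm\sqrt{B_\ep}\pm\sqrt{C_\ep}\right),
$$
where the product is over all choices of the $3\cdot2^{g-4}$ signs in which $\sqrt{A_\zero}$ has the sign $+$. For $3\le j<k\le g$ define $S_{jk}$ by permuting the columns of all characteristics in $S_{34}$, so that columns $1,2$ stay in place and columns $3,4$ move to positions $j,k$.

Then the Jacobian locus is an irreducible component of the common zero locus of the $S_{jk}$, $3\le j<k\le g$.
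\end{mthm*}

The order of the remaining columns is immaterial, since $S_{34}$ is symmetric in columns $5,\ldots,g$. Put $N:=2^{3\cdot2^{g-4}-2}$. The product defining $S_{34}$ has degree $2N$ in the square roots. It is even in every root other than $\sqrt{A_\zero}$, and hence in that one too. Thus
\begin{equation}\label{eq:Phi}
 S_{34}=\Phi\big((A_\ep,B_\ep,C_\ep)_\ep\big)
\end{equation}
for a homogeneous polynomial $\Phi$ of degree $N$, and $S_{34}$ has degree $8N=2^{3\cdot2^{g-4}+1}$ in the theta constants.

\medskip
For $g=4$ the equation $S_{34}=0$ is Schottky's, and Igusa~\cite{igusa} and Freitag~\cite{freitag} proved that it defines exactly the Jacobian locus. Accola~\cite{accola} found equations with the Jacobian locus as a component in genus~$5$. In arbitrary genus, van Geemen~\cite{vg} and Donagi~\cite{donagi} proved, by degenerating to the boundary of the moduli space, that the Jacobian locus is a component of the Schottky-Jung loci. These loci are defined using the whole ideal of relations among theta constants of genus $g-1$, and the contribution of~\cite{fgsm} was to replace this ideal by an explicit finite list. A recent account of theta relations and Schottky relations is~\cite{fsm}.

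To make the statement precise, let $\calH_g$ be the Siegel upper half-space. Theta constants are modular forms for Igusa's group $\Gamma_g(4,8)$, which acts freely on $\calH_g$, so the $S_{jk}$ define a closed subvariety $Z$ of $\calA_g(4,8):=\calH_g/\Gamma_g(4,8)$. By a \emph{period matrix} we always mean that of a smooth curve of genus $g$, in any symplectic basis of its homology. The \emph{Jacobian locus} $\calJ_g(4,8)\subset\calA_g(4,8)$ is the closure of the image of the set of period matrices. It is irreducible of dimension $3g-3$, by the connectedness of Teichm\"uller space and Torelli's theorem. So two things have to be shown: that $\calJ_g(4,8)\subset Z$, and that $Z$ has dimension at most $3g-3$ at one point of $\calJ_g(4,8)$.

\smallskip
For the inclusion we follow~\cite{fgsm} and apply the classical Schottky-Jung proportionalities to a quartic identity. In~\cite{fgsm} this identity is deduced from Fay's generalization~\cite{fayriemann} of Riemann's theta formula. We prove it directly, by one change of summation variables.

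The main simplification is in the dimension bound. The method of~\cite{fgsm} is to expand the $S_{jk}$ near diagonal matrices, to identify their lowest terms with powers of Poincar\'e's asymptotic period relations, and to estimate a jacobian determinant. From that argument we keep two ideas: that $S_{jk}$ should constrain the entry $\tau_{jk}$, and that the terms with $\ep\ne\zero$ should be negligible. However, we let the diagonal entries of $\tau$ tend to $i\infty$, and we evaluate the leading coefficient of $S_{jk}$ only at $\tau_{jk}=0$. Just one of the square roots survives, and the value is a constant times a power of
$$
 \sin\pi\tau_{1j}\,\sin\pi\tau_{1k}\,\sin\pi\tau_{2j}\,\sin\pi\tau_{2k}.
$$
For the limiting periods of an irreducible rational nodal curve these sines are non-zero, because the cross-ratio of four distinct points is never~$1$. The dimension bound follows at once. We need no derivatives of theta functions, no Poincar\'e relations, no determinant and no genericity assumption.

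This limit has been used before in connection with the Schottky problem. Brinkmann and Gerritzen~\cite{brge,gerritzen} computed the leading coefficient of Schottky's genus~$4$ form and related it to cross-ratios; see also Ichikawa~\cite{ichikawa}. We do not use their results.

\smallskip
Section~2 proves the quartic identity, and Section~3 deduces that the $S_{jk}$ vanish on Jacobians. Section~4 evaluates the leading coefficients, Section~5 recalls the periods of rational nodal curves, and Section~6 completes the proof.

\section{A quartic relation among theta constants}
For $\tau\in\calH_g$ and $\ep,\de\in\ZZ^g$ the theta constant with characteristic $\chars\ep\de$ is
$$
 \tc\ep\de(\tau):=\sum_{n\in\ZZ^g+\ep/2}\exp\pi i\left(n^t\tau n+n^t\de\right).
$$
It depends on $\ep$ only modulo $2$, and vanishes identically if the characteristic is odd, that is, if $\ep^t\de$ is odd. For $\nu\in\ZZ^g$ and $U\in\operatorname{GL}(g,\ZZ)$ the series gives
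\begin{equation}\label{eq:rules}
 \tc{\ep}{\de+2\nu}=(-1)^{\ep^t\nu}\,\tc\ep\de,\qquad
 \tc\ep\de(U^t\tau U)=\tc{U\ep}{U^{-t}\de}(\tau).
\end{equation}

For $\ep\in\{0,1\}^{g-4}$ consider the following products of theta constants of genus $g-1$, evaluated at $\Pi\in\calH_{g-1}$. All of the characteristics are even.
$$
\begin{aligned}
a_\ep&:=\tc{0&0&0&\ep}{0&0&0&\zero}\tc{0&1&1&\ep}{1&0&0&\zero}
        \tc{1&0&0&\ep}{0&0&1&\zero}\tc{1&1&1&\ep}{1&0&1&\zero},\\
b_\ep&:=\tc{0&1&0&\ep}{0&0&0&\zero}\tc{0&0&1&\ep}{1&0&0&\zero}
        \tc{1&1&0&\ep}{0&0&1&\zero}\tc{1&0&1&\ep}{1&0&1&\zero},\\
c_\ep&:=\tc{0&0&0&\ep}{0&1&1&\zero}\tc{0&1&1&\ep}{1&1&1&\zero}
        \tc{1&0&0&\ep}{0&1&0&\zero}\tc{1&1&1&\ep}{1&1&0&\zero}.
\end{aligned}
$$
The next statement is \cite[Proposition~1]{fgsm}. The substitution in our proof is the classical one behind the quartic formulas of Jacobi and Riemann.

\begin{lm}\label{lm:quartic}
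For every $\Pi\in\calH_{g-1}$ one has $\sum_\ep(a_\ep-b_\ep+c_\ep)=0$.
\end{lm}
\begin{proof}
Let $\chars{\al_r}{\be_r}$, $1\le r\le4$, be the four characteristics in $a_\zero$, so that $\sum\al_r=(2,2,2,\zero)$ and $\sum\be_r=(2,0,2,\zero)$. For $e\in\{0,1\}$ put
$$
 T_e:=\sum_{\ep\in\{0,1\}^{g-4}}\ \sum_{\mu\in\{0,1\}^3}(-1)^{\mu_2}
 \prod_{r=1}^4\tc{\al_r+(0,e,0,\ep)}{\be_r+(\mu,\zero)}(\Pi).
$$
For $e=0$ the second and third characteristics have parities $\mu_2+\mu_3$ and $\mu_1$, so only $\mu=(0,0,0)$ and $\mu=(0,1,1)$ contribute. By~\eqref{eq:rules} the corresponding products are $a_\ep$ and $-c_\ep$. For $e=1$ the first three characteristics have parities $\mu_2$, $\mu_3$ and $\mu_1+\mu_2$, so only $\mu=(0,0,0)$ contributes, with product $b_\ep$. Hence $T_0=\sum(a_\ep+c_\ep)$ and $T_1=\sum b_\ep$, and we must show that $T_0=T_1$.

Multiply out the four series, with summation variables $n_1,\ldots,n_4$. The vector $s:=n_1+\ldots+n_4$ is integral, and $\mu$ enters only through the factor $(-1)^{\mu_1s_1+\mu_2(s_2+1)+\mu_3s_3}$. Summing over $\mu$ gives
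$$
 T_e=8\sum_{(n_r)\in\Lambda_e}\exp\pi i\sum_{r=1}^4\left(n_r^t\Pi n_r+n_r^t\be_r\right).
$$
Here $\Lambda_e$ is the set of quadruples with $(s_1,s_2,s_3)\equiv(0,1,0)$ modulo $2$ for which there is an $\ep$ such that $n_r\in\ZZ^{g-1}+\frac12\big(\al_r+(0,e,0,\ep)\big)$ for all $r$.

The substitution $n_r\mapsto n_r-s/2$ sends $s$ to $-s$, and is an involution exchanging $\Lambda_0$ and $\Lambda_1$. It preserves $\sum n_r^t\Pi n_r$, and decreases $\sum n_r^t\be_r$ by the even integer $s_1+s_3$. Thus $T_0=T_1$.
\end{proof}

\section{The Schottky-Jung identities}
We use the Schottky-Jung proportionalities only in their standard form, proved in~\cite{fara}; see also~\cite{mumfordprym} and \cite[Theorem~4.2]{grsurvey}. They say that for every period matrix $\tau\in\calH_g$ there exist $\Pi\in\calH_{g-1}$, coming from a Prym variety, and a constant $\kappa\ne0$ such that
\begin{equation}\label{eq:SJ}
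 \tc\al\be(\Pi)^2=\kappa\,\tc{0&\al}{0&\be}(\tau)\,\tc{0&\al}{1&\be}(\tau)
 \qquad\text{for all }\al,\be\in\{0,1\}^{g-1}.
\end{equation}

\begin{prop}\label{prop:vanish}
Every $S_{jk}$ vanishes at every period matrix $\tau$.
\end{prop}
\begin{proof}
For any $U\in\operatorname{GL}(g,\ZZ)$ the matrix $U^t\tau U$ is a period matrix of the same curve. Apply~\eqref{eq:SJ} to it, with $U=\left(\begin{smallmatrix}1&-\one\\0&I_{g-1}\end{smallmatrix}\right)$. We have $U(0,\al)=(-\sum\al_m,\al)$ and $U^{-t}(d,\be)=(d,\be+d\one)$. Let $|\al|\in\{0,1\}$ be the parity of $\sum\al_m$. For even $\chars\al\be$, the rules~\eqref{eq:rules} and the equality $\one+\be=(\one-\be)+2\be$ give
$$
 \tc\al\be(\Pi)^2=\kappa\,\tc{|\al|&\al}{0&\be}(\tau)\,\tc{|\al|&\al}{1&\one+\be}(\tau)
 =\kappa\,\pc{|\al|&\al}{0&\be}(\tau).
$$
Therefore $\kappa^{-2}a_\ep$, $-\kappa^{-2}b_\ep$, $\kappa^{-2}c_\ep$ are square roots of $A_\ep(\tau)$, $B_\ep(\tau)$, $C_\ep(\tau)$. By Lemma~\ref{lm:quartic} their total sum is zero, so one factor of $S_{34}(\tau)$ vanishes.

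Finally, let $\sigma$ be a permutation taking $1,2,3,4$ to $1,2,j,k$. Then~\eqref{eq:rules}, applied to the permutation matrix of $\sigma$, gives
\begin{equation}\label{eq:perm}
 S_{jk}(\tau)=S_{34}\big((\tau_{\sigma(l)\sigma(m)})_{l,m}\big)\qquad\text{for all }\tau\in\calH_g.
\end{equation}
If $\tau$ is a period matrix then so is the permuted matrix, and $S_{jk}(\tau)=0$.
\end{proof}

\section{Expansion of theta constants near the cusp}
Put $q_m:=\exp(\pi i\tau_{mm}/4)$ and $z:=(\tau_{lm})_{l<m}$. The map $\tau\mapsto(q,z)$ from $\calH_g$ to $\CC^g\times\CC^{g(g-1)/2}$ is locally biholomorphic. For $\ep,\de\in\{0,1\}^g$ we have
$$
 \tc\ep\de=\sum_{n\in\ZZ^g+\ep/2}q_1^{4n_1^2}\cdots q_g^{4n_g^2}\,
 \exp\pi i\Big(2\sum_{l<m}n_ln_m\tau_{lm}+n^t\de\Big).
$$
For bounded $z$ the exponential is at most $K^{n^tn}$ in absolute value, for some constant $K$. So these series define holomorphic functions on an open neighborhood $V$ of the whole subspace $\{q=0\}$.

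The integer $4n_m^2$ is at least $\ep_m$, with equality exactly when $n_m=\pm\ep_m/2$. Hence $\tc\ep\de$ is divisible by $q^\ep:=\prod q_m^{\ep_m}$, and the value of the quotient at $q=0$ is a finite sum that involves only those $\tau_{lm}$ with $\ep_l=\ep_m=1$.

We need this value in one case only. Suppose that $\ep$ has exactly two non-zero entries, in positions $l$ and $m$, and that $\de_l=\de_m$. The sum then has four terms. It equals $4\cos(\pi\tau_{lm}/2)$ if $\de_l=\de_m=0$, and $-4i\sin(\pi\tau_{lm}/2)$ if $\de_l=\de_m=1$. As $\pc\ep\de$ has one factor of each kind,
\begin{equation}\label{eq:sine}
 \left.q^{-2\ep}\pc\ep\de\,\right|_{q=0}=-8i\sin\pi\tau_{lm}.
\end{equation}

\begin{prop}\label{prop:lead}
The function $F_{jk}:=S_{jk}/(q_1q_2q_jq_k)^{4N}$ is holomorphic on $V$. Its restriction $f_{jk}$ to $\{q=0\}$ is an entire function that depends only on the six entries $\tau_{lm}$ with $l,m\in\{1,2,j,k\}$, $l<m$, and
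\begin{equation}\label{eq:lead}
 f_{jk}|_{\tau_{jk}=0}=\left(8^4\sin\pi\tau_{1j}\,\sin\pi\tau_{1k}\,\sin\pi\tau_{2j}\,\sin\pi\tau_{2k}\right)^N.
\end{equation}
\end{prop}
\begin{proof}
By~\eqref{eq:perm} we may take $(j,k)=(3,4)$. In each of $A_\ep,B_\ep,C_\ep$ the top rows of the four factors $P$ add up to $(2,2,2,2,4\ep)$. So all these monomials are divisible by $(q_1q_2q_3q_4)^4$, and by~\eqref{eq:Phi} the function $F_{34}$ is $\Phi$ evaluated at the quotients. At $q=0$ the quotients with $\ep\ne\zero$ vanish, and the other three involve only the $\tau_{lm}$ with $l<m\le4$.

Now set $\tau_{34}=0$ as well, and use~\eqref{eq:sine}. In both $A_\zero$ and $C_\zero$ the second factor contributes $-8i\sin\pi\tau_{34}=0$. The four factors of $B_\zero$ contribute $-8i\sin\pi\tau_{lm}$ with $lm=13,14,23,24$. So the only argument of $\Phi$ that can be non-zero is the product $w$ of these four numbers, and the value of $\Phi$ is $(\sqrt w)^N(-\sqrt w)^N=w^N$.
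\end{proof}

\section{Periods of rational nodal curves}
The following fact is classical; see \cite[Chapter~III]{faytheta} and \cite[Chapter~IIIb, \S5]{tata}. We recall the argument.

\begin{lm}\label{lm:nodal}
There is a sequence of period matrices whose coordinates $(q,z)$ converge to a point $(0,z^0)$ such that no entry $\tau^0_{lm}$ of $z^0$ is an integer.
\end{lm}
\begin{proof}
Take any $2g$ distinct points $u_1,v_1,\ldots,u_g,v_g\in\CC$, and let $X_0$ be $\PP^1$ with each $u_m$ glued to $v_m$. Let $X_t$ be a smoothing with local equation $xy=t$ at every node, where $x$ is a coordinate at $u_m$ and $y$ at $v_m$. As $A$-cycles take small circles around the $u_m$. As $B$-cycles take disjoint arcs from $v_m$ to $u_m$, closed up through the necks.

The normalized differentials $\omega_l(t)$ extend holomorphically to $t=0$ as sections of the relative dualizing sheaf, with $\omega_l(0)=\frac1{2\pi i}\,d\log M_l$, where $M_l(\zeta):=(\zeta-u_l)/(\zeta-v_l)$. In the $m$-th neck $\omega_l(t)$ has the form $h_1(x,t)\,dx+h_2(y,t)\,dy$ with $h_1,h_2$ holomorphic, plus $\frac1{2\pi i}\,dx/x$ if $l=m$. Integrating over the $B$-cycles, we find as $t\to0^+$ that
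$$
 \tau_{mm}(t)=\frac{\log t}{2\pi i}+O(1),\qquad
 \tau_{lm}(t)\to\tau^0_{lm}:=\int_{v_m}^{u_m}\omega_l(0)\quad(l\ne m).
$$
Thus $q\to0$. Moreover $\exp(2\pi i\tau^0_{lm})=M_l(u_m)/M_l(v_m)\ne1$, because $M_l$ is injective.
\end{proof}

\section{Separation of variables: proof of the main theorem}
\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:vanish} we have $\calJ_g(4,8)\subset Z$. Let $Y\subset V$ be the common zero locus of the $F_{jk}$, and let $p=(0,z^0)$ be the point given by Lemma~\ref{lm:nodal}. It lies in $Y$, being a limit of period matrices. Consider the affine subspace through $p$
$$
 L:=\left\{q=0,\quad \tau_{lm}=\tau^0_{lm}\ \text{ for } l\in\{1,2\},\ l<m\le g\right\}.
$$
Its codimension is $g+(g-1)+(g-2)=3g-3$, and the $\tau_{jk}$ with $3\le j<k\le g$ are coordinates on it.

By Proposition~\ref{prop:lead}, the restriction of $F_{jk}$ to $L$ is an entire function of the single variable $\tau_{jk}$. By~\eqref{eq:lead} and Lemma~\ref{lm:nodal} it is non-zero at $\tau_{jk}=0$, so its zeros are isolated. Hence $Y\cap L$ is discrete. Since each equation of $L$ lowers the local dimension by at most one, $\dim_pY\le3g-3$.

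By upper semicontinuity, $Y$ has dimension at most $3g-3$ at all of its points near $p$, and these include the image of a period matrix $\tau$. On $\calH_g$ the $q_m$ do not vanish, so the $F_{jk}$ and the $S_{jk}$ have the same zeros there. Thus $Z$ has dimension at most $3g-3$ at the point $[\tau]\in\calJ_g(4,8)$. Any irreducible component of $Z$ containing $\calJ_g(4,8)$ passes through $[\tau]$. It therefore has dimension at most $3g-3$, and equals $\calJ_g(4,8)$.
\end{proof}

\begin{rem}
At a diagonal matrix the corresponding dimension bound is false for $g\ge6$. Indeed, each of $A_\ep,B_\ep,C_\ep$ contains a theta constant with first column $\chars11$. So all $S_{jk}$ vanish on $\calH_1\times\calH_{g-1}$, whose dimension $1+g(g-1)/2$ then exceeds $3g-3$. An argument near the diagonal must therefore also control the directions from which Jacobians approach it; these are described in \cite[p.~45]{faytheta} and \cite[\S13]{sb}. At a rational nodal curve the bound holds at the limit point itself, and no such control is needed.
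\end{rem}

\end{document}
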